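\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainquestion*}{Main Question}

\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\ZF}{{\rm ZF}}
\newcommand{\WF}{{\rm WF}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Exc}{{\rm Exc}}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\Pow}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\wf}{\cong^{\rm wf}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}

\title{Classifying the well-founded models of set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the isomorphism problem for countable well-founded models of \ZFC\ in the Borel reducibility hierarchy, a problem left open by Clemens, Coskey and Dworetzky. For the models of any fixed height it lies strictly between $E_0^\omega$ and $E_\infty^\omega$, and no two heights give the same complexity. The universal countable Borel equivalence relation $E_\infty$ does not reduce to it, even when the height is allowed to vary. In particular, equivalence of generics is never universal, whatever the forcing and the ground model. The reason is that a Borel assignment of models respecting a suitable equivalence relation can be simulated inside the models it assigns, accurately enough that they must contain a real prescribed in advance.
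\end{abstract}

\maketitle

\section{Introduction}

Transitive models of set theory are isomorphic only when they are equal. But a countable model is usually given as a binary relation on the natural numbers, and it can be hard to tell whether two such relations present the same model. Clemens, Coskey and Dworetzky \cite{CCD20} proved that for arbitrary countable models of \ZFC\ this problem is Borel complete. For well-founded models they obtained partial results: the problem is not Borel complete, but eventual equality $E_0$ reduces to it. This leaves a very wide range of possibilities.

\begin{mainquestion*}
How hard is it to classify the countable well-founded models of \ZFC\ up to isomorphism?
\end{mainquestion*}

The answer turns out to depend on the ordinals of the models. Call a countable ordinal $\alpha$ a \emph{height} if it is the set of ordinals of some transitive model of \ZFC. We write $\wf$ for isomorphism of countable well-founded models of \ZFC, and $\cong_\alpha$ for its restriction to those of height $\alpha$. As usual, $E_\infty$ is the universal countable Borel equivalence relation, and $E^\omega$ is the product of countably many copies of $E$.

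\begin{maintheorem}[The complexity of well-founded models]\label{Main.Complexity}\
\begin{enumerate}
\item For every height $\alpha$ we have $E_0^\omega<_B{\cong_\alpha}<_B E_\infty^\omega$.
\item There is no Borel reduction of $E_\infty$ to $\wf$.
\item If $\alpha<\beta$ are heights, then $\cong_\beta$ is not Borel reducible to $\cong_\alpha$.
\end{enumerate}
\end{maintheorem}

\noindent The two reductions in statement (1) are Theorems \ref{Theorem.Lower} and \ref{Theorem.Upper}. Their strictness and the other two statements are proved in Section~\ref{Section.Non-universality}. Since $E_0^\omega$ reduces to no countable Borel equivalence relation \cite{HK97}, each $\cong_\alpha$ is incomparable with $E_\infty$. We do not identify $\cong_\alpha$ with a previously studied relation, and we do not know whether the complexities for different heights are linearly ordered. In Section~\ref{Section.Choice} we observe that the picture changes without the axiom of choice.

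Statement (2) also settles a problem about forcing. For a countable transitive model $N$ and a forcing notion $\P\in N$, Smythe \cite{Smy22} studied \emph{equivalence of generics}, the countable Borel equivalence relation holding between $N$-generic filters $G,H\subseteq\P$ when $N[G]=N[H]$. He showed that for random forcing it is neither amenable nor treeable, and obtained partial results on whether it is universal. It is now known to be hyperfinite for Cohen forcing \cite{Smy26} and not essentially free for random forcing \cite{Che26}. We shall see in Corollary~\ref{Corollary.Generics} that it is never universal.

Hamkins, Miller and Williams \cite{HMW} treat forcing as a procedure acting on presentations of models. They show how to compute a forcing extension from a presentation of the ground model, and this is how we shall build models. They also show that no computable procedure can choose the generic filter independently of the presentation. Their idea is that the model could simulate such a procedure, and would thereby come to contain an object that it cannot contain. Our argument, which concerns arbitrary Borel procedures, resembles theirs in this respect. The difficulty is that a code for the procedure need not belong to the model, so that the simulation makes errors. In Section~\ref{Section.Simulation} we show how the model can correct them, with the following result.

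\begin{maintheorem}[Invariant assignments of models]\label{Main.Dichotomy}
For every real $z$ there is a countable Borel equivalence relation $E_z$ on a non-atomic standard probability space with the following property. Suppose that $y\mapsto M_y$ is a Borel assignment of countable transitive models of \ZFC\ such that $M_y=M_{y'}$ whenever $y\mathrel{E_z}y'$. Then either $M_y$ is the same model for almost all $y$, or else $z\in M_y$ for almost all $y$.
\end{maintheorem}

The nearest earlier result of this kind is due to Steifer \cite{Ste26}, who proved that the range of a countable-to-one Borel map preserving Turing equivalence meets every Turing cone, and deduced that Turing equivalence is not universal. We do not use his theorem. In our setting the invariants are models rather than Turing degrees, and the maps that arise need not be countable-to-one.

\section{Presentations of well-founded models}\label{Section.Presentations}

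A \emph{presentation} is a binary relation $a\in2^{\omega\times\omega}$. Let $\WF$ be the set of presentations of well-founded models of \ZFC, and for $a\in\WF$ let $M_a$ be the transitive collapse. Thus $a\wf a'$ just in case $M_a=M_{a'}$. Let $\WF_\alpha$ consist of those $a\in\WF$ for which $M_a$ has height $\alpha$. A Borel map into $\WF$ means a Borel map into $2^{\omega\times\omega}$ whose values lie in $\WF$. A \emph{Borel assignment} of transitive models is a map $y\mapsto M_{f(y)}$ with $f$ of this kind.

A map $f$ is a \emph{homomorphism} from an equivalence relation $E$ to an equivalence relation $F$ if $y\mathrel Ey'$ implies $f(y)\mathrel Ff(y')$, and a \emph{reduction} if the converse also holds. We write $E\leq_BF$ when there is a Borel reduction, and $E<_BF$ when in addition $F\not\leq_BE$. A \emph{weak reduction} is a Borel homomorphism under which the preimage of each $F$-class is countable. Every countable Borel equivalence relation is Borel reducible to $E_\infty$ \cite{DJK94}, and such a relation is \emph{weakly universal} if $E_\infty$ has a weak reduction to it.

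We rely on the following standard facts; see \cite{Kec95} and \cite{Jec03} for background. Here $\alpha$ is a fixed countable ordinal, and we identify subsets of $\alpha$ with points of the compact metrizable space $2^\alpha$.
\begin{enumerate}
\item[(a)] The set $\WF_\alpha$ is Borel. For $a\in\WF_\alpha$, satisfaction in $\langle\omega,a\rangle$ is Borel in $a$, and so is the subset of $\alpha$ represented by a given number, when that number represents a set of ordinals.
\item[(b)] For any Borel map into $\WF$, the heights of its values are bounded below $\omega_1$. This is the boundedness theorem for analytic sets of well-orders.
\item[(c)] A presentation of $L_\alpha[X]$ can be obtained in a Borel way from $X\subseteq\alpha$, and one of $L_\alpha(A)$ from an enumeration of a set $A$ of reals, by recursion along $\alpha$.
\item[(d)] If $N$ is a countable transitive model of \ZFC\ and $\P$ is a set forcing or a definable Easton product in $N$, then a presentation of $N[G]$ can be obtained in a Borel way from the generic filter $G$.
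\end{enumerate}
For (d) one uses the construction of \cite{HMW}. List the $\P$-names of $N$, identify $\sigma$ with $\tau$ when some $p\in G$ forces $\sigma=\tau$, and define membership in the same way.

Finally, a transitive model of \ZFC\ that contains a real coding a well-order also contains the order type. So if $z$ codes a well-order of type $\alpha$, then $z$ belongs to no transitive model of height at most $\alpha$. Such reals are called \emph{catastrophic} for these models in \cite{HHKVW19}.

\section{Forcing produces many models of a single height}\label{Section.Lower}

We begin with the lower bound. The reduction of $E_0$ in \cite{CCD20} uses Cohen reals. To obtain countably many independent copies of $E_0$, we spread them along a sequence of cardinals cofinal in the model. We tell the resulting models apart by the coding method used for non-amalgamation in \cite{HHKVW19,HMW}: two generics are arranged to reveal together something that neither extension can contain.

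\begin{theorem}\label{Theorem.Lower}
For every height $\alpha$ there is a Borel reduction of $E_0^\omega$ to $\cong_\alpha$. The models in its range all have the same theory, and they have the same reals as $L_\alpha$.
\end{theorem}

\begin{proof}
Let $N=L_\alpha$, and let $\P$ be the Easton product of $N$ adding a Cohen subset to each uncountable regular cardinal. A condition is a function $p\in N$ with values in $\{0,1\}$, defined on pairs $(\kappa,\xi)$ with $\xi<\kappa$ and $\kappa$ uncountable and regular. For each uncountable regular $\lambda$, fewer than $\lambda$ pairs in $\dom p$ may have $\kappa\leq\lambda$. By Easton's theorem \cite[Chapter 15]{Jec03}, if $G$ meets every dense class definable over $N$ with parameters, then $N[G]$ is a model of \ZFC\ with the same cofinalities and reals as $N$, it is the union of the set-generic extensions $N[G_{\leq\lambda}]$, and the forcing theorem holds.

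For a set $d$ of pairs, let $p^d$ be the result of flipping the values of $p$ on $d\cap\dom p$. When $d\in N$ this operation is an automorphism of $\P$. Any condition can be made compatible with any other by such an automorphism, and so all the extensions $N[G]$ have the same theory.

Fix uncountable regular cardinals $\kappa_0<\kappa_1<\cdots$ of $N$ cofinal in $\alpha$, an enumeration of each $\kappa_n$ in order type $\omega$, and a list $D_0,D_1,\ldots$ of the definable dense open classes. List the pairs $(n,k)\in\omega\times\omega$ so that $(n,k)$ always precedes $(n,k+1)$. We build a descending sequence of conditions $p_j$, starting with $p_0=\emptyset$, and mark one point at each stage.

At stage $j$, let $(n,k)$ be the $j$th pair. Choose $\xi_{n,k}<\kappa_n$ with $(\kappa_n,\xi_{n,k})\notin\dom p_j$, larger than each earlier $\xi_{n,k'}$ and than the $k$th ordinal in the enumeration of $\kappa_n$. Mark the point $(\kappa_n,\xi_{n,k})$ and add it to the domain of the condition. Only finitely many points have been marked. By extending once for each set of them, we find $p_{j+1}\leq p_j$ such that $p_{j+1}^d\in D_j$ for every set $d$ of points marked so far.

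Given $x=\langle x_n\rangle\in(2^\omega)^\omega$, put $d(x)=\{(\kappa_n,\xi_{n,k}):x_n(k)=1\}$, and let $G_x$ be generated by the conditions $p_j^{d(x)}$. The points marked after stage $j$ lie outside $\dom p_{j+1}$, so $p_{j+1}^{d(x)}\in D_j$. Thus every $G_x$ is generic, and $x\mapsto N[G_x]$ is a Borel assignment by (d).

If $x_n\mathrel{E_0}x'_n$ for all $n$, then below each $\lambda<\alpha$ the generics $G_x$ and $G_{x'}$ differ by finitely many flips, and so $N[G_x]=N[G_{x'}]$. Suppose instead that $x_n$ and $x_n'$ differ infinitely often. The two generic subsets of $\kappa_n$ have symmetric difference $\{\xi_{n,k}:x_n(k)\neq x_n'(k)\}$, a cofinal subset of $\kappa_n$ of order type $\omega$. Since $\kappa_n$ remains regular in $N[G_x]$, this set is not in $N[G_x]$, and so the two models differ.
\end{proof}

\section{A well-founded model is a sequence of countable invariants}\label{Section.Upper}

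A transitive model of \ZFC\ is determined by its sets of ordinals \cite[Theorem 13.28]{Jec03}. This gives a complete invariant for $\cong_\alpha$, namely a countable subset of $2^\alpha$. To do better, we want to describe the model by pieces, each generated by a single set of ordinals, and we must choose the pieces without reference to a presentation. A theorem of Shelah \cite{She97} on singular cardinals provides them. We include its short proof, which uses the ranks of Galvin and Hajnal \cite{GH75}.

\begin{lemma}[Shelah]\label{Lemma.Shelah}
Assume \ZFC, and let $\kappa$ be a cardinal of cofinality $\omega_1$ with $|V_\kappa|=\kappa$. Then $L(\Pow(\kappa))=L[X]$ for some set of ordinals $X$.
\end{lemma}

\begin{proof}
Let $W=L(\Pow(\kappa))$ and fix a bijection $e:\kappa\to V_\kappa$. The pullback of $\in$ along $e$ is coded by a subset of $\kappa$, so $e\in W$. Hence $W$ contains every subset of $V_\kappa$, and in particular every function from $\omega_1$ to $\kappa$.

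For such functions and unbounded $Y\subseteq\omega_1$, write $f<_Yg$ if $f(i)<g(i)$ for all sufficiently large $i\in Y$. This relation is well-founded, since a countable union of bounded subsets of $\omega_1$ is bounded. Let $\|f\|_Y$ be the rank of $f$ in it, and let $\|f\|=\|f\|_{\omega_1}$. These ranks are the same in $W$ as in $V$. The rank $\|f\|_Y$ depends only on $f\restr Y$, and $\|f\|\leq\|f\|_Y$.

We claim that if $\omega_1$ is partitioned into unbounded sets $Y$ and $Z$, and $\|f\|_Y,\|f\|_Z\geq\gamma$, then $\|f\|\geq\gamma$. We argue by induction on $\gamma$. Given $\delta<\gamma$, choose $g<_Yf$ and $h<_Zf$ with $\|g\|_Y,\|h\|_Z\geq\delta$. The function agreeing with $g$ on $Y$ and with $h$ on $Z$ has rank at least $\delta$ by induction, and it is eventually below $f$. So $\|f\|>\delta$, which proves the claim. Now let $J(f)$ be the set of unbounded $Y$ with $\|f\|_Y=\|f\|$. By the claim, $J(f)$ contains at least one piece of any partition of $\omega_1$ into two pieces. (If one piece is bounded, the other is in $J(f)$.)

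Fix an increasing sequence $\langle\kappa_i:i<\omega_1\rangle$ cofinal in $\kappa$, and for $A\subseteq\kappa$ put $f_A(i)=e^{-1}(A\cap\kappa_i)$. We show that $A\mapsto(\|f_A\|,J(f_A))$ is injective. Suppose that $A\neq B$ have the same value $(r,J)$. Then $f_A(i)\neq f_B(i)$ for all large $i$. Let $Y=\{i:f_A(i)<f_B(i)\}$, and let $Z$ be its complement. If $Y\in J$, then $r=\|f_A\|_Y<\|f_B\|_Y=r$. If $Z\in J$, then $r=\|f_B\|_Z<\|f_A\|_Z=r$. Both are impossible.

This injection lies in $W$, and its values are pairs consisting of an ordinal and a member of $V_\kappa$. So $W$ has a well-ordered enumeration of $\Pow(\kappa)$. If $X\in W$ is a set of ordinals coding this enumeration, then $L[X]=W$.
\end{proof}

Fix a height $\alpha$. Let $\X_\alpha$ be the set of $X\subseteq\alpha$ that belong to some transitive model of \ZFC\ of height $\alpha$. Equivalently, $X\in L_\alpha[X]\models\ZFC$, and so $\X_\alpha$ is Borel by (c). On $\X_\alpha$ define
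$$X\equiv_\alpha X'\quad\Longleftrightarrow\quad L_\alpha[X]=L_\alpha[X'].$$
For $\xi<\alpha$, let $T_\xi(X)$ be the $\xi$th set in the canonical well-order of $L[X]$ if this is a set of ordinals, and let it be $\emptyset$ otherwise. Each $T_\xi:\X_\alpha\to\X_\alpha$ is Borel, and the sets $T_\xi(X)$ for $\xi<\alpha$ are exactly the sets of ordinals in $L_\alpha[X]$. It follows that $\equiv_\alpha$ is a countable Borel equivalence relation. We shall also need that the operation $(\xi,X)\mapsto T_\xi(X)$ is definable in, and absolute to, every transitive model of \ZFC\ of height $\alpha$.

\begin{theorem}\label{Theorem.Upper}
For every height $\alpha$ there are Borel maps $X_\kappa:\WF_\alpha\to\X_\alpha$, for $\kappa<\alpha$, such that $X_\kappa(a)\in M_a$ and
$$M_a=M_{a'}\quad\Longleftrightarrow\quad X_\kappa(a)\equiv_\alpha X_\kappa(a')\text{ for all }\kappa<\alpha.$$
Consequently ${\cong_\alpha}\leq_B({\equiv_\alpha})^\omega\leq_BE_\infty^\omega$.
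\end{theorem}

\begin{proof}
Search the presentation $a$ for the least number representing a set of ordinals $X$ such that $M_a\models L[X]=L(\Pow(\kappa))$, and let $X_\kappa(a)$ be this set. If there is none, let $X_\kappa(a)=\emptyset$. This map is Borel by (a). The set that we find depends on the presentation, but the model $L_\alpha[X_\kappa(a)]$ depends only on $M_a$ and $\kappa$. This gives the forward implication.

Conversely, suppose that the right-hand side holds, and let $A\in M_a$ be a set of ordinals. In $M_a$ there are arbitrarily large cardinals $\kappa$ as in Lemma~\ref{Lemma.Shelah}. Taking one with $A\subseteq\kappa$, we get $A\in L_\alpha[X_\kappa(a)]=L_\alpha[X_\kappa(a')]\subseteq M_{a'}$. By symmetry the two models have the same sets of ordinals, and so they are equal.
\end{proof}

\begin{corollary}
Every equivalence relation on a standard Borel space that is Borel reducible to $\wf$ is Borel reducible to $E_\infty^\omega$.
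\end{corollary}

\begin{proof}
By (b) only countably many heights occur in the range of the reduction. Use one coordinate of $E_\infty^\omega$ to record the height, and the others for Theorem~\ref{Theorem.Upper}.
\end{proof}

\section{Running an invariant process inside the model}\label{Section.Simulation}

We now turn to Main Theorem~\ref{Main.Dichotomy}. By Theorem~\ref{Theorem.Upper}, the real work concerns a Borel map $y\mapsto X(y)$ that sends equivalent points to interconstructible sets. The model $L_\alpha[X(y)]$ contains $X(y')$ for each $y'$ equivalent to $y$, but it has no reason to know which set belongs to which point. We shall design $E_z$ so that the model can work this out for most $y'$, and so that $z$ can be read off from the result.

Several ingredients have a history. Profinite actions of $\SL_n(\Z)$ indexed by sets of primes were used to separate Borel equivalence relations by Thomas \cite{Tho03}, and approximation through finite quotients is central to Ioana's work on such actions \cite{Ioa11}. Controlling one group by the spectral gap of a commuting group is an idea of Popa \cite{Pop08}. Repairing a noisy computation by repeated majority votes goes back to von Neumann \cite{vN56}. We shall not need any superrigidity theorem.

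Let $\Gamma=\SL_3(\Z)$. Fix a computable injection $\tau\mapsto p_\tau$ from the finite binary strings to the primes. For a string $\rho$, put
$$P_\rho=\prod_{\tau\subseteq\rho}p_\tau\qquad\text{and}\qquad\Gamma_\rho=\SL_3(\Z/P_\rho)\cong\prod_{\tau\subseteq\rho}\SL_3(\Z/p_\tau).$$
For $z\in2^\omega$, consider the compact group
$$K_z=\prod_{\tau\subseteq z}\SL_3(\Z/p_\tau),$$
with its Haar probability measure $\mu$ and its projections $\pi_\rho:K_z\to\Gamma_\rho$ for $\rho\subseteq z$. The group $\Gamma$ acts on $K_z$ by multiplication on either side, and we define
$$y\mathrel{E_z}y'\quad\Longleftrightarrow\quad y'=gyh\text{ for some }g,h\in\Gamma.$$
Reduction modulo any integer $P$ maps $\Gamma$ onto $\SL_3(\Z/P)$. So $\Gamma$ is dense in $K_z$, and both actions are ergodic. A homomorphism from $E_z$ is \emph{trivial} if it maps a conull set into a single class.

The group $\Gamma$ has Kazhdan's property (T); see \cite{BHV08}. We use it in the following form. There is a finite list $h_1,\ldots,h_m\in\Gamma$, with each element occurring as often as its inverse, such that
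\begin{equation}\label{Equation.Gap}
\Bigl\|\frac1m\sum_{i=1}^mU(h_i)\Bigr\|\leq\frac1{32}
\end{equation}
for every unitary representation $U$ of $\Gamma$ without nonzero invariant vectors.\footnote{For a finite symmetric generating set containing the identity, property (T) bounds the norm of the average by a constant less than $1$. Now list all products of generators of a suitable fixed length.}

A \emph{word} is a finite sequence $w=i_1\cdots i_n$ from $\{1,\ldots,m\}$, and we write $\bar w=h_{i_1}\cdots h_{i_n}$. The \emph{density} of a set of words is the limit, as $n\to\infty$, of the proportion of words of length $n$ that it contains. The \emph{upper density} is the corresponding limit superior. For $D\subseteq K_z$, put
$$\partial D=\{y:h_iy\in D\text{ for at least $m/8$ of the indices }i\}.$$
Note that words will act on the right, while $\partial$ is defined by the action on the left.

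\begin{lemma}\label{Lemma.Mixing}
Let $D\subseteq K_z$ be Borel.
\begin{enumerate}
\item If $\mu(D)\leq1/16$, then $\mu(\partial D)\leq\mu(D)/2$.
\item For almost every $y$, the set $\{w:y\bar w\in D\}$ has density $\mu(D)$.
\item For each $P$, the words with any given value of $\bar w$ in $\SL_3(\Z/P)$ have density $1/|\SL_3(\Z/P)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=1_D-\mu(D)$. By ergodicity, \eqref{Equation.Gap} applies to both actions on the functions of mean zero in $L^2(K_z)$. The average of the functions $f(h_iy)$ has squared norm at most $\mu(D)/1024$, and under the hypothesis of (1) it is at least $1/16$ on $\partial D$. Hence $\mu(\partial D)\leq256\,\mu(D)/1024$. The average of $f(y\bar w)$ over words of length $n$ has norm at most $32^{-n}$. These norms are summable, so the averages tend to $0$ almost everywhere, which is (2). The same argument on the finite group $\SL_3(\Z/P)$ gives (3).
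\end{proof}

For the next two lemmas, fix a height $\alpha$, a real $z$, and a Borel homomorphism $X:K_z\to\X_\alpha$ from $E_z$ to $\equiv_\alpha$. Say that a sequence $\langle Y_w\rangle$ of sets of ordinals, indexed by the words, \emph{tracks} $y$ if the set $\{w:Y_w\neq X(y\bar w)\}$ has upper density at most $1/32$.

\begin{lemma}[Simulation]\label{Lemma.Simulation}
For all $y$ in a set of positive measure, $L_\alpha[X(y)]$ contains a sequence that tracks $y$.
\end{lemma}

\begin{proof}
We first imitate single steps by finite tables. Let $\theta$ be one of the $3m$ maps $y\mapsto h_iy$, $y\mapsto h_i^{-1}y$ and $y\mapsto yh_i$. Since $X$ is a homomorphism, for each $y$ there is a least $\xi<\alpha$ with $T_\xi(X(y))=X(\theta y)$. This ordinal is a Borel function of $y$ with countable range. So for all long enough $\rho\subseteq z$, it agrees with some function $\xi_\theta(\pi_\rho(y))$ of $\pi_\rho(y)$ outside a set of measure at most $1/(192m)$. Fix one $\rho$ that works for every $\theta$. Put
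$$\Omega=\Gamma_\rho\times\X_\alpha\qquad\text{and}\qquad\varphi(y)=(\pi_\rho(y),X(y)).$$
Each $\theta$ also acts on $\Gamma_\rho$, and we imitate it on $\Omega$ by the map
$$(g,Y)\longmapsto(\theta g,\,T_{\xi_\theta(g)}(Y)).$$
Call the three kinds of imitation $L_i$, $L_i'$ and $R_i$, respectively. There is then a Borel set $B$ of measure at most $1/64$ such that for all $y\notin B$ and all $i$,
\begin{equation}\label{Equation.Steps}
L_i\varphi(y)=\varphi(h_iy),\qquad L_i'\varphi(h_iy)=\varphi(y),\qquad R_i\varphi(y)=\varphi(yh_i).
\end{equation}

Next we enlarge $B$ to a set closed under $\partial$. Let $C_0=B$ and $C_{j+1}=B\cup\partial C_j$. These sets increase, and by Lemma~\ref{Lemma.Mixing}(1) and induction each has measure at most $1/32$. So their union $C$ satisfies
$$B\subseteq C,\qquad\partial C\subseteq C,\qquad\mu(C)\leq1/32.$$

If we simply composed the maps $R_i$ along a long word, the errors would accumulate. To prevent this we take votes. For a Borel map $\Psi:\Omega\to\Omega$ and $s\in\Omega$, let $\Psi^\sharp(s)$ be the value of $L_i'\Psi L_i(s)$ for more than half of the indices $i$, if there is such a value, and let it be $s$ otherwise. We measure how well $\Psi$ imitates a word $w$ by the set
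$$\Exc(\Psi,w)=\{y:\ y\notin C,\ \ y\bar w\notin C,\ \text{ and }\ \Psi\varphi(y)\neq\varphi(y\bar w)\}.$$
We claim that
\begin{equation}\label{Equation.Vote}
\Exc(\Psi^\sharp,w)\subseteq\partial\Exc(\Psi,w).
\end{equation}
Suppose that $y$ and $y\bar w$ are outside $C$, and that $y\notin\partial\Exc(\Psi,w)$. Since $\partial C\subseteq C$, each of the three conditions
$$h_iy\in C,\qquad h_iy\bar w\in C,\qquad h_iy\in\Exc(\Psi,w)$$
holds for fewer than $m/8$ indices. For each of the remaining indices, which are more than half, we have $\Psi\varphi(h_iy)=\varphi(h_iy\bar w)$. Applying \eqref{Equation.Steps} at $y$ and at $y\bar w$, we obtain
$$L_i'\Psi L_i\varphi(y)=L_i'\Psi\varphi(h_iy)=L_i'\varphi(h_iy\bar w)=\varphi(y\bar w).$$
So the vote gives the correct value, and \eqref{Equation.Vote} follows.

Now define maps $\Psi_w$ by recursion. For the empty word take the identity. Given $\Psi_w$, obtain $\Psi_{wi}$ by applying $\sharp$ to $R_i\Psi_w$ exactly $j$ times, where $j$ is least with $2^j\geq2(2m)^{|w|+1}$. We show by induction that
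\begin{equation}\label{Equation.Small}
\mu(\Exc(\Psi_w,w))\leq\tfrac1{32}(2m)^{-|w|}.
\end{equation}
For the empty word the set is empty. For the inductive step, \eqref{Equation.Steps} gives
$$\Exc(R_i\Psi_w,wi)\subseteq\Exc(\Psi_w,w)\cup\{y:y\bar w\in C\},$$
so this set has measure at most $1/16$. By \eqref{Equation.Vote} and Lemma~\ref{Lemma.Mixing}(1), each vote at least halves the measure. After $j$ votes we have \eqref{Equation.Small} for $wi$.

The bounds in \eqref{Equation.Small} have a finite sum over all words. By the Borel--Cantelli lemma, almost every $y$ lies in only finitely many of the sets $\Exc(\Psi_w,w)$. By Lemma~\ref{Lemma.Mixing}(2), for almost every $y$ the set $\{w:y\bar w\in C\}$ has density at most $1/32$. If $y\notin C$ has both properties and $Y_w$ is the second coordinate of $\Psi_w\varphi(y)$, then $\langle Y_w\rangle$ tracks $y$.

It remains to observe that the model can do all of this. The recursion defining the $\Psi_w$ makes no reference to the function $X$, the measure $\mu$, or the set $C$. It uses only the finite group $\Gamma_\rho$, the matrices $h_i$, the finite tables of ordinals $\xi_\theta$, and the absolute operation $T$. Each value $\Psi_w(s)$ is obtained from $s$ by finitely many applications of $T$ and tests of equality. So $L_\alpha[X(y)]$ carries out the recursion correctly at $s=\varphi(y)$, and by Replacement it contains $\langle Y_w\rangle$.
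\end{proof}

The sequence we have produced still has errors, and we have no control over which primes the map $X$ depends on. But if $X$ is not trivial, then it must depend on infinitely many of them, and any infinite set of initial segments of $z$ determines $z$. The next lemma makes this precise.

\begin{lemma}[Decoding]\label{Lemma.Decoding}
Suppose that every fiber of $X$ is null. Then for almost every $y$, every transitive model of \ZFC\ of height $\alpha$ containing a sequence that tracks $y$ also contains $z$.
\end{lemma}

\begin{proof}
For finite $I\subseteq\alpha$, write $Y\restr I\in2^I$ for the restriction of the characteristic function of $Y$. For each such $I$ and each rational $\varepsilon>0$, choose a function $c_{I,\varepsilon}:K_z\to2^I$ that factors through some $\pi_\rho$ with $\rho\subseteq z$, and that agrees with $y\mapsto X(y)\restr I$ outside a set of measure less than $\varepsilon$. Almost every $y$ satisfies Lemma~\ref{Lemma.Mixing}(2) for all of these countably many sets. Fix such a $y$ and a sequence $\langle Y_w\rangle$ that tracks it. Then
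\begin{equation}\label{Equation.Predict}
\{w:Y_w\restr I\neq c_{I,\varepsilon}(y\bar w)\}\ \text{ has upper density less than }\ \tfrac1{32}+\varepsilon.
\end{equation}
For all long enough $\rho\subseteq z$, the value $c_{I,\varepsilon}(y\bar w)$ depends only on the image of $\bar w$ in $\Gamma_\rho$.

Say that a string $\rho$, not necessarily an initial segment of $z$, \emph{predicts} $I$ if there is a function $b:\Gamma_\rho\to2^I$ such that $\{w:Y_w\restr I\neq b(\bar w)\}$ has upper density less than $1/8$. We shall prove that for every string $\tau$,
\begin{equation}\label{Equation.Definition}
\tau\subseteq z\quad\Longleftrightarrow\quad\text{every finite $I\subseteq\alpha$ is predicted by some $\rho\supseteq\tau$.}
\end{equation}
The right-hand side is absolute to any transitive model of \ZFC\ of height $\alpha$ containing $\langle Y_w\rangle$, so this will show that $z$ belongs to the model.

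The forward implication follows from \eqref{Equation.Predict} with $\varepsilon=1/16$. For the converse, suppose that $\tau\not\subseteq z$. Let $\rho_0$ be the longest common initial segment of $\tau$ and $z$, let $k=|\Gamma_{\rho_0}|$, and let $\varepsilon=1/(32k)$. The distribution of $X$ is a non-atomic measure on $2^\alpha$. By compactness there is a finite $I$ such that $X\restr I$ takes each value with probability less than $\varepsilon$. Choose $\rho$ with $\rho_0\subseteq\rho\subseteq z$ and $b:\Gamma_\rho\to2^I$ so that $b(\bar w)=c_{I,\varepsilon}(y\bar w)$ for all $w$. The function $b$ has the same distribution as $c_{I,\varepsilon}$, so it takes each value on less than a fraction $2\varepsilon$ of $\Gamma_\rho$.

Suppose that some $\rho'\supseteq\tau$ predicts $I$, by means of $b'$. By \eqref{Equation.Predict}, the words with $b(\bar w)\neq b'(\bar w)$ have upper density less than $1/8+1/32+1/32<1/2$. On the other hand, the greatest common divisor of $P_\rho$ and $P_{\rho'}$ is $P_{\rho_0}$. So modulo their least common multiple the special linear group is a product $\Gamma_{\rho_0}\times H\times H'$, where
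$$\Gamma_\rho=\Gamma_{\rho_0}\times H\qquad\text{and}\qquad\Gamma_{\rho'}=\Gamma_{\rho_0}\times H'.$$
For fixed $g\in\Gamma_{\rho_0}$ and $h'\in H'$, the fraction of $h\in H$ with $b(g,h)=b'(g,h')$ is at most $2\varepsilon k=1/16$. By Lemma~\ref{Lemma.Mixing}(3), the words with $b(\bar w)=b'(\bar w)$ therefore have density at most $1/16$. These two estimates contradict each other. So no extension of $\tau$ predicts $I$, and \eqref{Equation.Definition} holds.
\end{proof}

We can now prove Main Theorem~\ref{Main.Dichotomy}, which we restate in terms of presentations.

\begin{theorem}\label{Theorem.Dichotomy}
If $f:K_z\to\WF$ is a nontrivial Borel homomorphism from $E_z$ to $\wf$, then $z\in M_{f(y)}$ for almost every $y$.
\end{theorem}

\begin{proof}
By (a), (b) and ergodicity, the height of $M_{f(y)}$ has a constant value $\alpha$ on an invariant conull Borel set. After making $f$ constant on the complement, we may assume that it maps into $\WF_\alpha$. The maps $X_\kappa\circ f$ given by Theorem~\ref{Theorem.Upper} are Borel homomorphisms from $E_z$ to $\equiv_\alpha$. There are only countably many of them, so if all were trivial, then $f$ would be trivial. Let $X=X_\kappa\circ f$ be a nontrivial one.

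Every fiber of $X$ is null, since otherwise the preimage of one $\equiv_\alpha$-class would be an invariant set of positive measure, hence conull. By Lemmas \ref{Lemma.Simulation} and \ref{Lemma.Decoding}, we have $z\in L_\alpha[X(y)]\subseteq M_{f(y)}$ on a set of positive measure. The set of $y$ with $z\in M_{f(y)}$ is Borel and invariant, so it is conull.
\end{proof}

\section{Non-universality}\label{Section.Non-universality}

We now apply Theorem~\ref{Theorem.Dichotomy} to reals that the models cannot contain.

\begin{theorem}\label{Theorem.Not-universal}
There is no weak reduction of $E_\infty$ to $\wf$, and in particular no Borel reduction.
\end{theorem}

\begin{proof}
Suppose that $f$ is a weak reduction. By (b) there is a countable $\beta$ bounding the heights of all the models in its range. Let $z$ code a well-order of type $\beta$, and compose $f$ with a Borel reduction of $E_z$ to $E_\infty$. In the resulting homomorphism each model occurs for only countably many points. Since $\mu$ is non-atomic, the homomorphism is nontrivial. By Theorem~\ref{Theorem.Dichotomy}, some model in the range of $f$ contains $z$, which is impossible.
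\end{proof}

\begin{corollary}\label{Corollary.Generics}
For every countable transitive model $N$ of \ZFC\ and every forcing notion $\P\in N$, equivalence of $N$-generic filters on $\P$ is not a universal countable Borel equivalence relation. It is not even weakly universal.
\end{corollary}

\begin{proof}
By (d), the map $G\mapsto N[G]$ is a Borel reduction of this relation to $\wf$.
\end{proof}

To compare the relations $\cong_\alpha$ with one another, we need to know that the second alternative in Main Theorem~\ref{Main.Dichotomy} does occur. Random forcing provides examples, and it leads to an exact criterion.

\begin{proposition}\label{Proposition.Criterion}
There is a nontrivial Borel homomorphism from $E_z$ to $\cong_\alpha$ if and only if $z$ belongs to some transitive model of \ZFC\ of height $\alpha$.
\end{proposition}

\begin{proof}
The forward implication is Theorem~\ref{Theorem.Dichotomy}. Conversely, let $N$ be such a model. The group $K_z$, its Haar measure and the two actions of $\Gamma$ are coded in $N$. So the points of $K_z$ that are random over $N$ form an invariant conull Borel set, on which $E_z$-equivalent points generate the same extension. Assign $N[y]$ to each random point $y$, and $N$ to all other points. This assignment is Borel by (d). It is nontrivial because each $N[y]$ contains only countably many points.
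\end{proof}

\begin{theorem}\label{Theorem.Heights}
If $\alpha<\beta$ are heights, then $\cong_\beta$ is not Borel reducible to isomorphism of well-founded models of height at most $\alpha$.
\end{theorem}

\begin{proof}
Collapsing $\alpha$ over $L_\beta$ gives a transitive model of height $\beta$ containing a real $z$ that codes a well-order of type $\alpha$. By Proposition~\ref{Proposition.Criterion} there is a nontrivial Borel homomorphism from $E_z$ to $\cong_\beta$. Its composition with a reduction would again be nontrivial. By Theorem~\ref{Theorem.Dichotomy}, $z$ would then belong to a model of height at most $\alpha$, which is impossible.
\end{proof}

\begin{theorem}\label{Theorem.Strict}
For every height $\alpha$ we have $E_0^\omega<_B{\cong_\alpha}<_BE_\infty^\omega$.
\end{theorem}

\begin{proof}
We have both reductions from Theorems \ref{Theorem.Lower} and \ref{Theorem.Upper}. The second cannot be reversed, by Theorem~\ref{Theorem.Not-universal}. Suppose that ${\cong_\alpha}\leq_BE_0^\omega$, and let $z$ be a Cohen real over $L_\alpha$. By Proposition~\ref{Proposition.Criterion} there is a nontrivial Borel homomorphism from $E_z$ to $\cong_\alpha$. Follow it by the supposed reduction to $E_0^\omega$, and then by the reduction of Theorem~\ref{Theorem.Lower}. The result is a nontrivial homomorphism whose values are models with the same reals as $L_\alpha$. None of them contains $z$, contradicting Theorem~\ref{Theorem.Dichotomy}.
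\end{proof}

This completes the proof of Main Theorem~\ref{Main.Complexity}. By Theorem~\ref{Theorem.Heights}, the classification problem for models of height at most $\alpha$ becomes strictly harder at each new height. We do not know whether the shorter models need to be included to make the problems comparable. The obstacle is that a short model may contain a real that is catastrophic for the taller ones.

\begin{question}
If $\alpha<\beta$ are heights, is $\cong_\alpha$ Borel reducible to $\cong_\beta$?
\end{question}

\section{Models without the axiom of choice}\label{Section.Choice}

We used the axiom of choice inside the models in Section~\ref{Section.Upper}, and both the upper bound and the non-universality fail without it. Let $=^+$ be the relation holding between two sequences of reals when they have the same range. Every countable Borel equivalence relation reduces to it, and it lies strictly above $E_\infty^\omega$. The following observation rests on the connection between $=^+$ and Cohen's first model, which has been developed by Shani \cite{Sha21}.

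\begin{proposition}
For every height $\alpha$, the relation $=^+$ is Borel reducible to isomorphism of well-founded models of \ZF\ of height $\alpha$.
\end{proposition}

\begin{proof}
By Mycielski's theorem \cite{Myc64}, there is a continuous map $x\mapsto c_x\in2^{\omega\times\omega}$ on $2^\omega$ sending any finitely many distinct reals to mutually Cohen generic arrays over $L_\alpha$. For a nonempty countable $A\subseteq2^\omega$, let $A^*$ be the set of all columns of the arrays $c_x$ with $x\in A$. This set is dense in $2^\omega$, and any finitely many of its members are mutually generic.

We can enumerate $A^*$ generically for the forcing that adds $\omega$ Cohen reals. Indeed, given finitely many terms of the enumeration and a dense set in $L_\alpha$, their genericity provides a condition in the dense set that agrees with them. Fill its other columns with new members of $A^*$, and then append the first member not yet used. It follows that $L_\alpha(A^*)$ is an instance of Cohen's first model. It satisfies \ZF, and each of its reals lies in $L_\alpha[a_1,\ldots,a_k]$ for some $a_1,\ldots,a_k\in A^*$ \cite{HL71}. Hence the columns of $c_x$ belong to $L_\alpha(A^*)$ exactly when $x\in A$. By (c), the map $A\mapsto L_\alpha(A^*)$ gives the required Borel reduction.
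\end{proof}

With choice, Theorem~\ref{Theorem.Upper} describes a model by a sequence of $\equiv_\alpha$-classes. The classes arising from one model are closely related, whereas two arbitrary members of $\X_\alpha$ need not lie in any common model of height $\alpha$. We leave open whether this makes a difference to the complexity.

\begin{question}
Is $\cong_\alpha$ Borel bireducible with $({\equiv_\alpha})^\omega$?
\end{question}

\end{document}
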